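\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fls}{(-\Delta)^s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The stability condition in the thin one-phase problem]{A short proof of the stability condition for cones in the thin one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Real and Ros-Oton proved that stable homogeneous solutions of the thin (or fractional) one-phase problem satisfy a Hardy-type inequality on their free boundary. Their proof rests on second order boundary expansions and on large solutions for the fractional Laplacian.

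We give a proof that uses neither. We truncate the solution near the free boundary, complete a square by means of the Green function, and remove the truncation.

The first of these steps also gives a short proof that axially symmetric stable cones are one-dimensional, for every $s\in(0,1)$ and in dimensions $n\le 6$.
\end{abstract}

\maketitle

\section{Introduction}

The classical one-phase problem is the study of critical points of
\[
\int\big(|\nabla u|^2+\chi_{\{u>0\}}\big).
\]
Its regularity theory began with Alt and Caffarelli \cite{AC81}. Singular points of minimizers are modelled on stable cones, and the basic tool for ruling these out is the stability inequality of Caffarelli, Jerison, and Kenig \cite{CJK04}; see also \cite{DJ09,JS15}.

The fractional problem, in which the $H^s$ semi-norm takes the place of the Dirichlet integral, was introduced by Caffarelli, Roquejoffre, and Sire \cite{CRS10}. Its stability inequality was found by Fern\'andez-Real and Ros-Oton, and is the main theorem of \cite{FR24}. Our purpose is to give a simpler proof of that theorem.

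\subsection{The energy and its stable cones}

Fix $s\in(0,1)$ and $\Lambda>0$, and let $c_{n,s}$ be the normalizing constant of $\fls$. We write
\[
\delta v\coloneqq v(x)-v(y),\qquad k\coloneqq\frac{c_{n,s}}{2}|x-y|^{-n-2s},\qquad
\langle v,w\rangle\coloneqq\iint_{\R^{2n}}\delta v\,\delta w\,k,
\]
and $[v]^2\coloneqq\langle v,v\rangle$. The energy is $[v]^2+\Lambda^2|\{v>0\}|$.

For $X\in C_c^\infty(\R^n;\R^n)$ and small $t$, put $v^t(x)\coloneqq v(x+tX(x))$. Homogeneous solutions have infinite energy, so, as usual, energies are subtracted under the integral sign. If $\Omega=\{u>0\}$, the change of energy from $u$ to $u^t$ is
\begin{equation}\label{eq.J}
J_X(t)\coloneqq E_t(u,u)+\Lambda^2\int(\chi_\Omega^t-\chi_\Omega),\qquad
E_t(v,w)\coloneqq\iint\big(\delta v^t\,\delta w^t-\delta v\,\delta w\big)k.
\end{equation}

\begin{defi}\label{defi.cone}
Let $u\in C^s(\R^n)$ be nonnegative and $s$-homogeneous, and suppose that $\Omega\coloneqq\{u>0\}$ is a $C^2$ domain outside the origin. Set $\Sigma\coloneqq\partial\Omega\setminus\{0\}$ and $d\coloneqq\dist(\cdot,\R^n\setminus\Omega)$. We call $u$ a \emph{stable cone} if
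\[
\fls u=0\quad\text{in }\Omega,\qquad \Gamma(1+s)\,\frac{u}{d^s}=\Lambda\quad\text{on }\Sigma,
\]
and
\begin{equation}\label{eq.stable}
J_X'(0)=0,\qquad J_X''(0)\ge0\qquad\text{for all }X\in C_c^\infty(\R^n;\R^n).
\end{equation}
\end{defi}

These are the hypotheses of \cite{FR24}, except that $\Sigma$ is taken there to be $C^{2,\alpha}$.

\subsection{The stability condition}

Let $G$ be the Green function of $\fls$ in $\Omega$, let $\nu$ be the inward unit normal on $\Sigma$, and let $\sigma$ be the surface measure. For distinct $x,y\in\Sigma$, set
\[
\K(x,y)\coloneqq\lim_{\substack{\Omega\ni\bar x\to x\\ \Omega\ni\bar y\to y}}\frac{G(\bar x,\bar y)}{d^s(\bar x)\,d^s(\bar y)},\qquad
\HH(x)\coloneqq\int_\Sigma|\nu(x)-\nu(y)|^2\,\K(x,y)\,d\sigma(y).
\]
The following is \cite[Theorem 1.2]{FR24}.

\begin{thm}\label{thm.main}
Let $s\in(0,1)$ and let $u$ be a stable cone in $\R^n$. Then, for every $f\in C^1_c(\Sigma)$,
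\begin{equation}\label{eq.main}
\int_\Sigma\int_\Sigma\big(f(x)-f(y)\big)^2\,\K(x,y)\,d\sigma(x)\,d\sigma(y)\ge\int_\Sigma\HH f^2\,d\sigma.
\end{equation}
The kernel $\K$ is $(-n)$-homogeneous, with $\K(x,y)\asymp|x-y|^{-n}$. The function $\HH$ is $(-1)$-homogeneous, with $\HH(x)\asymp|x|^{-1}$ unless $\Omega$ is a half-space.
\end{thm}

The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\subsection{Axially symmetric cones}

The second main result of \cite{FR24} is that axially symmetric stable cones are one-dimensional when $n\le5$. It follows quickly from the first step of our proof, and we gain one dimension.

\begin{thm}\label{thm.axial}
Let $s\in(0,1)$ and $n\le6$. Every stable cone in $\R^n$ that depends only on $|(x_1,\dots,x_{n-1})|$ and $x_n$ is one-dimensional.
\end{thm}

The case $n=6$ was left open in \cite[Section 7]{FR24}, and we know of no earlier proof. The gain comes only from using a different test function in the inequality of \cite[Proposition 6.1]{FR24}, which we derive anew.

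\subsection{Ideas of the proof}

In \cite{FR24}, one solves the Dirichlet problem in a perturbed domain and expands the energy of the solution. This requires two-term expansions, on both sides of the free boundary, of the solution and of its fractional Laplacian. These in turn rely on higher order Schauder estimates in $\R^n$ and in slit domains of $\R^{n+1}$. The outcome is a condition involving the large solutions of \cite{Aba15,Gru15}, which is then converted into \eqref{eq.main}.

Goldman, Novaga, and Ruffini \cite{GNR26} have recently computed a related second variation, that of the torsion energy for $s=\frac12$ in smooth bounded domains. They work on a fixed domain, but they also use two-term expansions and large solutions, together with a Pohozaev identity.

The source of the difficulty is that $\nabla u$ blows up like $d^{s-1}$ and has infinite energy near $\Sigma$. We therefore replace $u$ by a smooth truncation $u_\eps$ that vanishes near $\partial\Omega$, and set
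\[
g_\eps=\fls u_\eps,\qquad a_\eps=X\cdot\nabla u_\eps,\qquad b_\eps=X\cdot\nabla g_\eps.
\]
Domain variations are continuous in the energy norm, so Taylor's formula for $u_\eps$ gives
\[
\tfrac12J_X''(0)=\lim_{\eps\downarrow0}\Big([a_\eps]^2-\int a_\eps b_\eps\Big).
\]
Optimizing over the values of $X$ inside $\Omega$ amounts to completing a square, and yields $\int b_\eps(a_\eps-Gb_\eps)\ge-o(1)$. Since $\nabla u_\eps=G\nabla g_\eps$, this reads
\[
\iint G(x,y)\,\big(X(x)\cdot\nabla g_\eps(x)\big)\big((X(x)-X(y))\cdot\nabla g_\eps(y)\big)\,dx\,dy\ge-o(1).
\]
Finally, $u\nabla g_\eps$ converges to a nonzero multiple of $\nu\,\sigma$, and for $X=f\nu$ the limit inequality is \eqref{eq.main}. Only the leading term of $u$ at the free boundary is used. No constant has to be computed, and the mean curvature never appears.

Several ingredients come from earlier work. Djitte, Fall, and Weth \cite{DFW21} computed \emph{first} shape derivatives by changing variables in the semi-norm and cutting off in a boundary layer. The square that we complete is the energy of the material derivative, as in \cite{GNR26}, and passing from a quadratic form to its Green function is in the spirit of the Birman--Schwinger principle. The use of the derivatives of $u$ to produce the curvature term goes back to Sternberg and Zumbrun \cite{SZ98}, and appears in \cite{FR24} as well. The bounds on $\K$ are obtained as in \cite{FR24}, by two applications of the boundary Harnack principle. For second domain variations in local problems, see \cite{Kam23,KS26}.

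\subsection{Structure of the paper}

Section~\ref{sec.2} lists the known results that we use and bounds the Green function. In Section~\ref{sec.3} we compute the second variation and complete the square. In Section~\ref{sec.4} we let $\eps\downarrow0$ and prove Theorem~\ref{thm.main}. Section~\ref{sec.5} contains the proof of Theorem~\ref{thm.axial}.

\section{Preliminaries and the Green function}\label{sec.2}

From now on $u$ is a stable cone. We assume that $n\ge2$ and $\Sigma\neq\varnothing$, since otherwise both theorems are trivial. (If $n\geq2$ and $\Sigma=\varnothing$, then $\fls u$ is a $(-s)$-homogeneous distribution supported at the origin. Hence it vanishes, and $u\equiv0$ by the minimum principle.) Dividing $u$ and $\Lambda$ by the same number, we also assume that $u/d^s=1$ on $\Sigma$. Constants may depend on $n$, $s$, $u$, and on the vector field or compact set at hand, but never on $\eps$.

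The set $\Sigma\cap\partial B_1$ is a compact $C^2$ hypersurface of the sphere, so $\partial\Omega$ is contained in finitely many Lipschitz graphs. Thus, for all $x\in\R^n$ and $r,t>0$,
\begin{equation}\label{eq.geom}
\sigma\big(\Sigma\cap B_r(x)\big)\le Cr^{n-1},\qquad
\big|\{\dist(\cdot,\partial\Omega)<t\}\cap B_r(x)\big|\le Ctr^{n-1}.
\end{equation}
By scaling and compactness, every ball $B_r(x)$ with $x\in\Omega$ contains a point where $d\ge cr$.

\subsection{Known results}

We use three standard facts of the linear theory.

\smallskip
\noindent{\bf (A)} \emph{Boundary regularity} (\cite[Theorem 1.2]{RS17}, applied to $v\chi_{B_{2r}(z)}$). Suppose that $z\in\partial\Omega$ and that $\partial\Omega$ is $C^2$ in a neighborhood of $\overline{B_{2r}(z)}$. If $v$ is continuous in $B_{2r}(z)$, is $s$-harmonic in $\Omega\cap B_{2r}(z)$, and vanishes outside $\Omega$, then
\[
\|v/d^s\|_{C^{s/2}(\overline\Omega\cap B_r(z))}\le C_{z,r}\Big(\|v\|_{L^\infty(B_{2r}(z))}+\int\frac{|v(x)|\,dx}{1+|x|^{n+2s}}\Big).
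\]

\noindent{\bf (B)} \emph{Green functions} (\cite[Section 2]{BKK08} and \cite[Sections 1.5 and 4.4]{FOT11}). The Green function $G_D$ of an open set $D$ is symmetric, increases with $D$, is continuous along increasing unions, and satisfies
\[
0\le G_D(x,y)\le C|x-y|^{2s-n},\qquad G_{rD}(rx,ry)=r^{2s-n}G_D(x,y).
\]
We write $G_Db(x)=\int_DG_D(x,y)b(y)\,dy$. If $D$ is bounded, with harmonic measure $\omega_D^x$, and $v$ is bounded together with its derivatives, then Dynkin's formula holds:
\begin{equation}\label{eq.dynkin}
v(x)=G_D\fls v(x)+\int v\,d\omega_D^x\qquad\text{for }x\in D.
\end{equation}
Let $\V\subset L^{2n/(n-2s)}(\R^n)$ be the completion of $C_c^\infty(\Omega)$ in the norm $[\,\cdot\,]$. If $b$ is bounded and has bounded support, then $Gb\in\V$ and $\langle Gb,w\rangle=\int bw$ for all $w\in\V$.

\smallskip
\noindent{\bf (C)} \emph{Boundary Harnack principle} (\cite[Theorems 1 and 4]{BKK08}). Let $D=\Omega\cap B_{2r}(z)$, with $z\in\R^n$. Suppose that $v,w\ge0$ vanish in $B_{2r}(z)\setminus\Omega$ and are given in $D$ by the Poisson integrals of their exterior values. Then
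\[
v(x)\,w(x')\le C_{n,s}\,v(x')\,w(x)\qquad\text{for }x,x'\in\Omega\cap B_r(z).
\]
This applies to $u$, to $G(\cdot,y)$ if $|y-z|>2r$, and to $x\mapsto\omega^x_D(\R^n\setminus B_{2r}(z))$.

\smallskip
By (A), the $0$-homogeneous function $u/d^s$ is continuous and positive on $\overline\Omega\setminus\{0\}$. Together with interior estimates and $u\in C^s(\R^n)$, this gives
\begin{equation}\label{eq.u}
u\asymp d^s,\qquad |D^ju|\le C_j\,d^{s-j}\qquad\text{in }\Omega.
\end{equation}
Moreover, for $z$ in a compact subset of $\Sigma$,
\begin{equation}\label{eq.expansion}
\big|u(z+y)-(y\cdot\nu(z))_+^s\big|\le C|y|^{3s/2}\qquad\text{for all }y\in\R^n.
\end{equation}
For small $y$ this follows from (A) and $|d(z+y)-(y\cdot\nu(z))_+|\le C|y|^2$. For the remaining $y$, both terms are $O(|y|^s)$.

\subsection{Bounds for the kernel}

For distinct $x,y\in\Omega$, define
\[
W(x,y)\coloneqq\frac{G(x,y)}{u(x)\,u(y)}.
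\]

\begin{lem}\label{lem.green}
We have $W(x,y)\le C|x-y|^{-n}$, and $W(x,y)\asymp|x-y|^{-n}$ whenever $d(x),d(y)\le|x-y|$. The function $W$ extends continuously to pairs of distinct points of $\Omega\cup\Sigma$, and it equals $\K$ when both points are in $\Sigma$.
\end{lem}

\begin{proof}
Let $r=|x-y|$. Choose $x'\in B_{r/8}(x)$ and $y'\in B_{r/8}(y)$ so that $B'=B_{cr}(x')$ and $B''=B_{cr}(y')$ are disjoint and contained in $\Omega$. Applying (C) in $B_{r/4}(x)$ and then in $B_{r/4}(y)$, we get $W(x,y)\asymp W(x',y)\asymp W(x',y')$. The Poisson kernel $P_{B'}(x',\cdot)$ of the ball $B'$ is comparable to $r^{-n}$ on $B''$, so
\[
Cr^{2s-n}\ge G(x',y')\ge\int_{B''}P_{B'}(x',z)\,G_{B''}(z,y')\,dz\ge c\,r^{2s-n}.
\]
Hence $W(x,y)\asymp r^{2s-n}d^{-s}(x')\,d^{-s}(y')$, which gives both bounds.

It follows that $G(x,y)/u(y)\le C|x-y|^{s-n}$: use the upper bound on $W$ if $d(y)\le|x-y|$, and (B) otherwise. By (A) and interior estimates, $W$ is then H\"older continuous in $x$, locally uniformly in $y$, away from the diagonal and the origin. By symmetry it extends continuously. Its boundary value is $\K$ because $u/d^s=1$ on $\Sigma$.
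\end{proof}

\section{The second variation}\label{sec.3}

Fix $\Phi\in C^\infty(\R)$ with $\Phi(t)=0$ for $t\le1$ and $\Phi(t)=t$ for $t\ge2$. For $\eps\in(0,\frac12)$, let
\[
u_\eps\coloneqq\eps^s\,\Phi(u/\eps^s),\qquad g_\eps\coloneqq\fls u_\eps.
\]
Given $X\in C_c^\infty(\R^n;\R^n)$, we write
\[
a_\eps\coloneqq X\cdot\nabla u_\eps\in C_c^\infty(\Omega),\qquad b_\eps\coloneqq X\cdot\nabla g_\eps,\qquad
Q_\eps(X)\coloneqq[a_\eps]^2-\int a_\eps b_\eps.
\]
This section is devoted to the next two statements, which hold for every such $X$.

\begin{prop}\label{prop.second}
We have $\lim_{\eps\downarrow0}Q_\eps(X)=\frac12J_X''(0)\ge0$.
\end{prop}

\begin{prop}\label{prop.square}
We have $\liminf_{\eps\downarrow0}\int b_\eps\,(a_\eps-Gb_\eps)\ge0$.
\end{prop}

We first record some properties of the truncation. By \eqref{eq.u}, the function $u_\eps$ is smooth, vanishes where $d\le c\eps$, and equals $u$ where $d\ge C\eps$. It satisfies
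\begin{equation}\label{eq.ueps}
|u-u_\eps|\le C\eps^s,\qquad|\delta u_\eps|\le C|\delta u|,\qquad|D^ju_\eps|\le C_j\,\eps^{s-j}\quad(j\ge1).
\end{equation}
In particular $|\nabla g_\eps|=|\fls\nabla u_\eps|\le C\eps^{-1-s}$. If $d(x)/\eps$ is large, then $u_\eps-u$ vanishes in $B_{d(x)/2}(x)$ and $g_\eps=\fls(u_\eps-u)$ there. Differentiating the kernel, we get $|\nabla g_\eps(x)|\le C\eps^sd(x)^{-1-2s}$. Thus
\begin{equation}\label{eq.geps}
|\nabla g_\eps|\le C\eps^s(\eps+d)^{-1-2s}\qquad\text{in }\Omega.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.second}]
We first reduce to $u_\eps$, and then use Taylor's formula.
\\[0.1cm]
{\bf Step 1.} Let $B$ be an open ball containing $\supp X$, and set
\[
N(v,w)\coloneqq\iint_{B\times\R^n}|\delta v|\,|\delta w|\,k.
\]
Let $\psi_t$ be the inverse of $x\mapsto x+tX(x)$. If $N(v,w)<\infty$, a change of variables gives
\[
E_t(v,w)=\iint\delta v\,\delta w\,(k_t-k),\qquad k_t\coloneqq k(\psi_t(x),\psi_t(y))\det D\psi_t(x)\det D\psi_t(y).
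\]
Here $k_t=k$ unless $x$ or $y$ is in $B$. Also $|\partial_t^jk_t|\le C_jk$, because the maps $\psi_t$ are uniformly bi-Lipschitz and the maps $\partial_t^j\psi_t$ are uniformly Lipschitz. Hence $E_t(v,w)$ is smooth in $t$, and its derivatives $E'$ and $E''$ at $t=0$ satisfy
\begin{equation}\label{eq.bounded}
|E'(v,w)|+|E''(v,w)|\le C\,N(v,w).
\end{equation}

Let $\varrho=\dist(x,\partial\Omega)$. By \eqref{eq.u}, we have $|\delta u|\le C\min\{|x-y|^s,\varrho^{s-1}|x-y|\}$. Therefore
\[
\int\min\{|\delta u|,1\}\,|\delta u|\,k\,dy\le C(1+|\log\varrho|),
\]
which is integrable over $x\in B$ by \eqref{eq.geom}. Since $|\delta(u-u_\eps)|\le C\min\{|\delta u|,\eps^s\}$, dominated convergence gives
\begin{equation}\label{eq.conv}
N(u-u_\eps,u+u_\eps)+N(u-u_\eps,u-u_\eps)\to0.
\end{equation}
Now $E_t(u,u)=E_t(u_\eps,u_\eps)+E_t(u-u_\eps,u+u_\eps)$. By \eqref{eq.bounded} and \eqref{eq.conv}, the first two derivatives of the last term at $t=0$ tend to zero with $\eps$.
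\\[0.1cm]
{\bf Step 2.} For smooth $v,w\in C^s(\R^n)$, the functions $v^t-v$ and $w^t-w$ are in $C_c^\infty(B)$, and
\[
E_t(v,w)=\langle v^t-v,w^t-w\rangle+\int(v^t-v)\fls w+\int(w^t-w)\fls v.
\]
This is smooth in $t$, and Taylor's formula yields
\begin{gather}
E'(v,w)=\int(X\cdot\nabla v)\fls w+\int(X\cdot\nabla w)\fls v,\label{eq.first}\\
\tfrac12E''(v,v)=[X\cdot\nabla v]^2+\int X^iX^j\,\partial_{ij}v\,\fls v,\notag
\end{gather}
with summation over repeated indices.

Define the field $Y$ by $Y^j\coloneqq\partial_i(X^iX^j)$. Expanding $\int v^t=\int v\det D\psi_t$ for test functions $v$, we see that $\det D\psi_t=1-t\dv X+\frac{t^2}{2}\dv Y+O(t^3)$. Hence the volume term in \eqref{eq.J} contributes $\Lambda^2\int_\Omega\dv Y$ to $J_X''(0)$, and the opposite amount to $J_Y'(0)$. Using Step 1 for both $X$ and $Y$, we obtain
\[
\tfrac12\big(J_X''(0)+J_Y'(0)\big)=\lim_{\eps\downarrow0}\Big([a_\eps]^2+\int\big(X^iX^j\partial_{ij}u_\eps+Y\cdot\nabla u_\eps\big)\,g_\eps\Big).
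\]
The factor multiplying $g_\eps$ is $\dv(a_\eps X)$, so the last integral equals $-\int a_\eps b_\eps$. We conclude by \eqref{eq.stable}.
\end{proof}

We now use the freedom to change $X$ inside $\Omega$.

\begin{proof}[Proof of Proposition~\ref{prop.square}]
Let $h_\eps\coloneqq a_\eps-Gb_\eps\in\V$.
\\[0.1cm]
{\bf Step 1.} We claim that $h_\eps$ converges in $\V$. For $w\in C_c^\infty(\Omega)$, an integration by parts and \eqref{eq.first} give
\[
\langle h_\eps,w\rangle=\langle a_\eps,w\rangle+\int g_\eps\dv(wX)=E'(u_\eps,w)+\langle u_\eps,w\dv X\rangle.
\]
The function $w\dv X$ is supported in $B$, and $[w\dv X]\le C[w]$ by the Sobolev inequality. By \eqref{eq.bounded} and the Cauchy--Schwarz inequality,
\[
|\langle h_\eps-h_{\eps'},w\rangle|\le C\,N(u_\eps-u_{\eps'},u_\eps-u_{\eps'})^{1/2}\,[w].
\]
Thus, by \eqref{eq.conv}, $h_\eps$ has a limit $h$ in $\V$.
\\[0.1cm]
{\bf Step 2.} Fix $w\in C_c^\infty(\Omega)$ and let $Z(x)\coloneqq\frac{w(x)}{s\,u(x)}\,x$. By Euler's identity $x\cdot\nabla u=su$, we have $Z\cdot\nabla u_\eps=w$ for small $\eps$. On $\supp w$, the functions $a_\eps$ are uniformly bounded, and $\nabla g_\eps\to0$ uniformly by \eqref{eq.geps}. Writing $a_\eps=h_\eps+Gb_\eps$, we find
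\begin{align*}
Q_\eps(X-Z)&=[a_\eps-w]^2-\int a_\eps b_\eps+o(1)\\
&=[h_\eps-w]^2+2\int b_\eps(h_\eps-w)+\int b_\eps\,Gb_\eps-\int a_\eps b_\eps+o(1)\\
&=[h-w]^2+\int b_\eps h_\eps+o(1).
\end{align*}
Proposition~\ref{prop.second}, applied to $X-Z$, gives $\liminf\int b_\eps h_\eps\ge-[h-w]^2$. It remains to let $w\to h$ in $\V$.
\end{proof}

\section{The stability condition}\label{sec.4}

To pass to the limit in Proposition~\ref{prop.square}, we study the vector fields
\[
\mu_\eps\coloneqq u\,\nabla g_\eps.
\]
Set $\lambda_\eps\coloneqq\eps^s(\eps+d)^{-1-s}\chi_\Omega$. By \eqref{eq.geps}, and by \eqref{eq.geom} and the layer-cake formula,
\begin{equation}\label{eq.mass}
|\mu_\eps|\le C\lambda_\eps,\qquad\int_{B_r(x)}\lambda_\eps\le C\min\{r^{n-1},r^n/\eps\}\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Summing over dyadic annuli, we obtain, for all $x\in\R^n$ and $\rho\in(0,1]$,
\begin{equation}\label{eq.dyadic}
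\int_{B_\rho(x)}\frac{\lambda_\eps(y)\,dy}{|x-y|^{n-2}}+\int_{B_{1/\rho}(x)^c}\frac{\lambda_\eps(y)\,dy}{|x-y|^{n}}\le C\rho,\qquad
\int_{B_1(x)}\frac{\lambda_\eps(y)\,dy}{|x-y|^{n-1}}\le C|\log\eps|.
\end{equation}
By \eqref{eq.geom}, the first bound also holds with $\sigma$ in place of $\lambda_\eps\,dy$.

We need two lemmas. The first one represents $\nabla u_\eps$ as a Green potential.

\begin{lem}\label{lem.rep}
For each $\eps$, the function $G|\nabla g_\eps|$ is bounded on bounded sets, and $\nabla u_\eps=G\nabla g_\eps$ in $\Omega$.
\end{lem}

\begin{proof}
The first claim follows from (B) where $|x-y|<1$, and from Lemma~\ref{lem.green} and \eqref{eq.dyadic} elsewhere. Now apply \eqref{eq.dynkin} to $v=\partial_iu_\eps$ in $D=\Omega\cap B_R$. Since $v$ vanishes outside $\Omega$, scaling and (C) show that, for $R>2|x|$,
\[
\Big|\int v\,d\omega^x_D\Big|\le\|v\|_{L^\infty}\,\omega^{x/R}_{\Omega\cap B_1}(\R^n\setminus B_1)\le C\|v\|_{L^\infty}\,u(x/R).
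\]
Let $R\to\infty$ and use dominated convergence.
\end{proof}

The second one says that $\mu_\eps$ concentrates on $\Sigma$ and points in the normal direction.

\begin{lem}\label{lem.conc}
There exist $\gamma>0$ and a function $m$ on $[0,\infty)$, with $|m(t)|\le C(1+t)^{-1-s}$, such that
\begin{equation}\label{eq.split}
\mu_\eps=\eps^{-1}m(d/\eps)\nabla d+e_\eps,\qquad\int_A|e_\eps|\le C\eps^\gamma,
\end{equation}
for every compact $A\subset\R^n\setminus\{0\}$ and all small $\eps$. Moreover, $\mu_\eps\rightharpoonup c_0\,\nu\,\sigma$ as measures in $\R^n\setminus\{0\}$, for some $c_0\ne0$.
\end{lem}

\begin{proof}
{\bf Step 1.} For a unit vector $e$, let $P(y)=(y\cdot e)^s_+$, which is $s$-harmonic in $\{P>0\}$. By symmetry,
\[
P\,\fls\nabla\Phi(P)=m(y\cdot e)\,e
\]
for a function $m$ independent of $e$. The proofs of \eqref{eq.ueps} and \eqref{eq.geps} apply to $P$ with $\eps=1$, and give the bound on $m$. We define $e_\eps$ by \eqref{eq.split}, so that $|e_\eps|\le C\lambda_\eps$.

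Let $x\in A\cap\Omega$ be close to $\Sigma$, and let $z\in\Sigma$ be its nearest point. Take $e=\nu(z)=\nabla d(x)$, and set
\[
\tilde u(y)\coloneqq\eps^{-s}u(z+\eps y),\qquad F\coloneqq\Phi(\tilde u)-\Phi(P),\qquad\ell\coloneqq\eps^{s/8}.
\]
By \eqref{eq.expansion} and \eqref{eq.ueps},
\[
|\tilde u-P|+|F|\le C\ell^4|y|^{3s/2},\qquad|D^2F|+|D^3F|\le C.
\]
Taylor's formula with step $\ell^2$ gives $|\nabla F|\le C\ell^2(1+|y|)^{3s/2}$. In the integral defining $\fls\nabla F$, we use the bound on $D^3F$ at distances less than $\ell$, and the bound on $\nabla F$ at larger distances. This yields
\[
|\fls\nabla F(y)|\le C\ell^{2-2s}(1+|y|)^{3s/2}.
\]
At the point $y=(x-z)/\eps$ we have $|y|=d(x)/\eps$ and
\[
\eps\,e_\eps(x)=(\tilde u-P)\,\fls\nabla\Phi(\tilde u)+P\,\fls\nabla F.
\]
Since $\fls\nabla\Phi(\tilde u)$ is bounded, we get $\eps|e_\eps|\le C\eps^\kappa(1+d/\eps)^3$ with $\kappa=s(1-s)/4$.

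Let $T=\eps^{-\kappa/5}$. We use the last bound where $d<T\eps$, and $|e_\eps|\le C\lambda_\eps$ elsewhere. By \eqref{eq.geom},
\[
\int_A|e_\eps|\le C\eps^\kappa T^4+CT^{-s}\le C\eps^{s\kappa/5}.
\]
{\bf Step 2.} Let $c_0=\int_0^\infty m$. The first term in \eqref{eq.split} is the gradient of $\int_0^{d/\eps}m$, and this function converges boundedly to $c_0\chi_\Omega$. Hence $\mu_\eps\to c_0\nabla\chi_\Omega=c_0\,\nu\,\sigma$ as distributions in $\R^n\setminus\{0\}$, and as measures by \eqref{eq.mass}.

Suppose that $c_0=0$, and fix $x\in\Omega$. By Lemma~\ref{lem.rep}, for small $\eps$,
\[
\nabla u(x)=u(x)\int_\Omega W(x,y)\,\mu_\eps(y)\,dy.
\]
Near $y=x$, the kernel is integrable and $\mu_\eps\to0$ uniformly. Small neighborhoods of $0$ and of infinity contribute uniformly little, by \eqref{eq.mass} and \eqref{eq.dyadic}. Elsewhere the kernel is continuous and $\mu_\eps\rightharpoonup0$. So $\nabla u(x)=0$, which contradicts $x\cdot\nabla u=su>0$.
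\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We symmetrize the inequality of Proposition~\ref{prop.square}, let $\eps\downarrow0$, and then choose $X$.
\\[0.1cm]
{\bf Step 1.} Let $\mathcal U\subset\R^n\setminus\{0\}$ be an open neighborhood of $\Sigma$ in which the signed distance to $\partial\Omega$ is $C^2$. For $X\in C_c^\infty(\mathcal U;\R^n)$, consider the bilinear forms
\[
S_{x,y}(p,q)\coloneqq(X(x)\cdot p)(\delta X\cdot q)-(X(y)\cdot q)(\delta X\cdot p),\qquad p,q\in\R^n.
\]
They vanish unless $x$ or $y$ is in $\supp X$, and $S_{x,y}(p,p)=(\delta X\cdot p)^2$. Hence, for unit vectors $p$ and $q$,
\begin{equation}\label{eq.S}
|S_{x,y}(p,q)|\le C\min\big\{1,\ |x-y|,\ |x-y|^2+|x-y||p-q|\big\},
\end{equation}
with $C$ depending only on $\|X\|_{C^1}$.

By Lemma~\ref{lem.rep}, $(a_\eps-Gb_\eps)(x)=\int_\Omega G(x,y)\,\delta X\cdot\nabla g_\eps(y)\,dy$. We multiply by $2b_\eps(x)$, integrate, and use the symmetry of $G$. Proposition~\ref{prop.square} then becomes
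\begin{equation}\label{eq.Ieps}
\liminf_{\eps\downarrow0}\iint_{\Omega\times\Omega}W(x,y)\,S_{x,y}\big(\mu_\eps(x),\mu_\eps(y)\big)\,dx\,dy\ge0.
\end{equation}
{\bf Step 2.} We claim that the integral in \eqref{eq.Ieps} converges to $c_0^2\,I(X)$, where
\[
I(X)\coloneqq\iint_{\Sigma\times\Sigma}\K(x,y)\,S_{x,y}\big(\nu(x),\nu(y)\big)\,d\sigma(x)\,d\sigma(y).
\]
By Lemmas~\ref{lem.green} and \ref{lem.conc}, this is true if both integrands are multiplied by a continuous cut-off with compact support in $\{x\ne y,\ x\ne0,\ y\ne0\}$. It remains to bound the integrals of their absolute values near the origin, infinity, and the diagonal. Let $\rho>0$ be small, and recall that $W\le C|x-y|^{-n}$ and that one of the two points is in $\supp X$.

The region where the other point is in $B_\rho$ contributes at most $C\rho^{n-1}$, by \eqref{eq.mass}. The region where $|x-y|>1/\rho$ contributes at most $C\rho$, by \eqref{eq.dyadic}.

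If $|x-y|<\rho$, both points lie in a fixed compact set $A\subset\mathcal U$, and $\nabla d$ is Lipschitz in $A\cap\Omega$. By \eqref{eq.split} and \eqref{eq.S}, the integrand is bounded there by
\[
C\,\frac{\lambda_\eps(x)\lambda_\eps(y)}{|x-y|^{n-2}}+C\,\frac{|e_\eps(x)|\lambda_\eps(y)+\lambda_\eps(x)|e_\eps(y)|}{|x-y|^{n-1}}.
\]
By \eqref{eq.dyadic}, this region contributes at most $C\rho+C\eps^\gamma|\log\eps|$.

The same estimates, without the terms in $e_\eps$, hold for $I(X)$. Letting $\eps\downarrow0$ and then $\rho\downarrow0$ proves the claim. Since $c_0\neq0$, we conclude that $I(X)\ge0$.
\\[0.1cm]
{\bf Step 3.} By mollification, \eqref{eq.S}, and dominated convergence, $I(X)\ge0$ for all $X\in C^1_c(\mathcal U;\R^n)$. Given $f\in C_c^1(\Sigma)$, choose such an $X$ with $X=f\nu$ on $\Sigma$. Then
\[
S_{x,y}\big(\nu(x),\nu(y)\big)=\big(f(x)-f(y)\big)^2-\tfrac12\big(f(x)^2+f(y)^2\big)|\nu(x)-\nu(y)|^2,
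\]
so $I(X)\ge0$ is exactly \eqref{eq.main}.

The homogeneity of $\K$ and $\HH$ follows from the scaling of $G$, and Lemma~\ref{lem.green} gives $\K\asymp|x-y|^{-n}$. For $x\in\Sigma\cap\partial B_1$ we have $|\nu(x)-\nu(y)|\le C\min\{1,|x-y|\}$, so $\HH(x)\le C$ by \eqref{eq.dyadic} for $\sigma$. By Fatou's lemma, $\HH$ is lower semicontinuous, so it attains its minimum on $\Sigma\cap\partial B_1$. If this minimum is positive, then $\HH\asymp|x|^{-1}$. If it is zero, then $\nu$ is a constant vector $e$. Since $y\cdot\nu(y)=0$ on a cone, we get $\partial\Omega\subset e^\perp$, and $\Omega$ is a half-space.
\end{proof}

\section{Axially symmetric stable cones}\label{sec.5}

For $n\ge3$ we only need Proposition~\ref{prop.second} and the extension of Caffarelli and Silvestre \cite{CS07}. In this section, points of $\R^{n+1}_+$ are written $(x,y)$ with $y>0$. If $v$ is bounded together with its derivatives, its extension $V$ satisfies
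\begin{equation}\label{eq.CS}
\int_{\R^n}\Xi(\cdot,0)\,\fls v=d_s\int\nabla V\cdot\nabla\Xi\;y^{1-2s},\qquad[\Xi(\cdot,0)]^2\le d_s\int|\nabla\Xi|^2\,y^{1-2s},
\end{equation}
for every $\Xi\in H^1(\R^{n+1}_+,y^{1-2s})$ with bounded support, where $d_s>0$ is a constant. The second relation holds with equality for the extension of an $H^s$ function.

\begin{proof}[Proof of Theorem~\ref{thm.axial}]
Let $x'=(x_1,\dots,x_{n-1})$ and $\zeta=|x'|$. In the first two steps we assume that $n\ge3$.
\\[0.1cm]
{\bf Step 1.} Let $U$ and $U_\eps$ be the extensions of $u$ and $u_\eps$, which are axially symmetric. We show that
\begin{equation}\label{eq.axial}
(n-2)\int(\partial_\zeta U)^2\,\frac{\eta^2}{\zeta^2}\;y^{1-2s}\le\int(\partial_\zeta U)^2\,|\nabla\eta|^2\;y^{1-2s}\qquad\text{for all }\eta\in C_c^\infty(\R^{n+1}).
\end{equation}
This is the inequality of \cite[Proposition 6.1]{FR24}. As there, we test with a multiple of the radial derivative, an idea of Cabr\'e and Capella \cite{CC04}.

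First, $\nabla_xU_\eps\to\nabla_xU$ in $L^2(y^{1-2s})$ on bounded sets. Indeed, let $\chi\in C_c^\infty(\R^n)$ equal $1$ in $B_{2R}$. Then $[\chi(u-u_\eps)]\to0$ by \eqref{eq.ueps} and \eqref{eq.conv}. The extension of $(1-\chi)(u-u_\eps)$ has horizontal gradient $O(\eps^s)$ in $B_R\times(0,R)$, by the Poisson formula.

For $\tau>0$, set
\[
\theta\coloneqq\frac{\zeta}{\sqrt{\zeta^2+\tau^2}},\qquad\xi\coloneqq\theta\eta,\qquad X(x)\coloneqq\frac{\eta(x,0)}{\sqrt{\zeta^2+\tau^2}}\,(x',0).
\]
By axial symmetry, $a_\eps=\xi\,\partial_\zeta u_\eps$ and $a_\eps b_\eps=\xi^2\sum_{i<n}\partial_iu_\eps\,\fls\partial_iu_\eps$. With $V=\partial_\zeta U_\eps$, we have $\partial_iU_\eps=Vx_i/\zeta$ for $i<n$, and hence
\[
\sum_{i<n}(\partial_iU_\eps)^2=V^2,\qquad\sum_{i<n}|\nabla\partial_iU_\eps|^2=|\nabla V|^2+(n-2)\frac{V^2}{\zeta^2}.
\]
Thus \eqref{eq.CS} gives
\begin{align*}
Q_\eps(X)&\le d_s\int\Big(|\nabla(\xi V)|^2-\sum_{i<n}\nabla\partial_iU_\eps\cdot\nabla(\xi^2\partial_iU_\eps)\Big)y^{1-2s}\\
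&=d_s\int V^2\Big(|\nabla\xi|^2-(n-2)\frac{\xi^2}{\zeta^2}\Big)y^{1-2s}.
\end{align*}
Since $|\nabla\theta|=\theta(1-\theta^2)/\zeta$, the Cauchy--Schwarz inequality gives
\[
|\nabla\xi|^2\le|\nabla\eta|^2+\theta^2(1-\theta^2)\,\eta^2/\zeta^2.
\]
As $n\ge3$, the last bracket is therefore at most $|\nabla\eta|^2-(n-2)\theta^4\eta^2/\zeta^2$, which is a bounded function. We let $\eps\downarrow0$, using Proposition~\ref{prop.second}, and then $\tau\downarrow0$, using monotone convergence. This proves \eqref{eq.axial}.
\\[0.1cm]
{\bf Step 2.} In \eqref{eq.axial}, take $\eta=\eta(r)$ with $r=|(x,y)|$ and $\eta\in C_c^\infty(0,\infty)$. The weight $w=(\partial_\zeta U)^2y^{1-2s}$ is $(-1)$-homogeneous and integrable on bounded sets, so it is integrable on the upper unit half-sphere $\mathbb S^n_+$. In polar coordinates,
\[
(n-2)\int_{\mathbb S^n_+}\frac{w}{\zeta^2}\ \int_0^\infty\eta^2r^{n-3}\,dr\le\int_{\mathbb S^n_+}w\ \int_0^\infty(\eta')^2r^{n-1}\,dr.
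\]
The best constant in Hardy's inequality is $(n-2)^2/4$, and therefore
\[
\int_{\mathbb S^n_+}\frac{w}{\zeta^2}\le\frac{n-2}{4}\int_{\mathbb S^n_+}w.
\]
On $\mathbb S^n_+$ we have $\zeta<1$. For $n\le6$ this forces $w\equiv0$, so $u$ depends only on $x_n$.
\\[0.1cm]
{\bf Step 3.} For $n=2$ we follow the argument of \cite[Corollary 1.6]{FR24}. Let $\chi\in C_c^\infty(B_2)$ equal $1$ in $B_1$, and take $f(x)=\chi(x/R)-\chi(x)$ in \eqref{eq.main}. The quadratic form on the left is invariant under dilations and finite on $\chi$, so it stays bounded as $R\to\infty$. Unless $\Omega$ is a half-plane, the right-hand side is at least $c\log(R/2)$. Hence $\Omega$ is a half-plane. By (A), the $0$-homogeneous function $u/d^s$ is then continuous at the origin, and so it is constant.
\end{proof}

\end{document}
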